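\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\dom}{dom}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\pow}{\mathcal P}
\newcommand{\rs}{\restriction}

\title[Regular closed copies of $\N^*$]{Regular closed copies of $\N^*$ and trivial automorphisms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dow's theorem that, after forcing with the poset $\PP_0$ over a model of PFA, every autohomeomorphism of $\N^*$ is trivial while $\N^*$ embeds into itself as a regular closed set that is not clopen. The method also gives his theorem that, in this and two related models, the trivial ideal of every automorphism is ccc over fin.
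\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a model in which $\N^*$ has non-trivial self-maps but no non-trivial autohomeomorphisms. A self-map of $\N^*$ is \emph{trivial} if it is induced by a finite-to-one function on $\N$. A \emph{lifting} of an automorphism $\Phi$ of $\pow(\N)/\fin$ is a map $F:\pow(\N)\to\pow(\N)$ with $F(u)/\fin=\Phi(u/\fin)$ for all $u$. Call a partial injection $e$ from $\N$ to $\N$ a \emph{piece} of $\Phi$ if $F(u)=^*e[u]$ for all $u\subset\dom(e)$. The ideal $\triv(\Phi)$ consists of the sets almost equal to the domain of a piece, and $\Phi$ is trivial if $\N\in\triv(\Phi)$. An ideal is \emph{ccc over fin} if it meets every uncountable almost disjoint family.

Under PFA all automorphisms are trivial \cite{SS88} and all regular closed copies of $\N^*$ in $\N^*$ are clopen \cite{Farah}. Dow \cite{Dow} separated these two statements by forcing over a model of PFA with a variant $\PP_0$ of a poset of Veli\v ckovi\'c \cite{V93}. His proof, the only one we know of, rests on the analysis of such extensions in \cite{SS94,Steprans,DS}. That analysis supplies a specially constructed generic filter with a ccc, category preserving auxiliary poset, the theorem that $\triv(\Phi)$ is a dense P-ideal, and the existence and structure of $\sigma$-Borel liftings.

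We use none of those results. Apart from textbook forcing, we quote only the theorem of Todorcevic that derives the open coloring axiom from PFA. Ordering the conditions by inclusion, rather than inclusion mod finite, gives a proper poset that adds a real $x$. By testing $\Phi$ on a Silver real and then on a Cohen real, we show that $\Phi$ is induced by a single injection $h\in V[x]$. In the case of $\PP_0$, this $h$ lies inside a ground model graph of bounded degree, and a greedy coloring shows that $h\in V$.

Several ideas are borrowed. Applying PFA through a lower bound for $\aleph_1$ many conditions comes from \cite{V93,SS94}. Silver reals were used against automorphisms by Shelah and Stepr\=ans \cite{SS02}. The plan of using one generic real for local triviality and a second to assemble the pieces occurs, for countable support iterations and with a random real in the second role, in Farah and Shelah \cite{FS}, and with blockwise Silver forcing in Ghasemi \cite{Ghasemi}. Lemma \ref{local} adapts the classical stabilizer argument for continuous liftings (see \cite{V86,Farah}), and names are localized to blocks in \cite{DS,Dow} as well.

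\section{Preliminaries}

Let $I_n=[2^n,2^{n+1})$. These are the posets of \cite{Dow}.

\begin{definition}
Each of $\PP_0,\PP_1,\PP_2$ consists of partial functions $f$ on $\N$ for which the numbers $|I_n\setminus\dom(f)|$ are unbounded, and $g$ extends $f$ if $f\subset^*g$. The members of $\PP_1$ are those with values in $\{0,1\}$. Such an $f$ is in $\PP_0$ if it takes the value $1$ exactly once on each $I_n\subset\dom(f)$, and never on the other $I_n$. The members of $\PP_2$ are the fixed point free involutions that send each $I_n\cap\dom(f)$ to itself.
\end{definition}

It is convenient to replace a partial function by the set of its completions.

\begin{definition}
A \emph{cell system} consists of finite sets $X_n$ ($n\in\omega$) and, for each $n$, a family of non-empty subsets $s$ of $X_n$, called \emph{cells}, with \emph{norms} $\|s\|\in\omega$. Singletons are cells of norm $0$, and the $X_n$ are cells with unbounded norms. A \emph{box} is a product $p=\prod_np(n)$ of cells, and a \emph{condition} is a box whose norms are unbounded. The poset $\PP$ is the set of conditions, with $q\le^*p$ if $q(n)\subset p(n)$ for almost all $n$. A box $p$ is \emph{fixed} at $n$ if $p(n)$ is a singleton. To \emph{fix} a coordinate is to shrink its cell to a singleton.
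\end{definition}

Given one of $\PP_0,\PP_1,\PP_2$, let $X_n$ be the set of maximal functions of the form $f\rs I_n$. The cells are the sets $\{i\in X_n:f\rs I_n\subset i\}$, and the norm of a cell is the number of points at which its members do not all agree. The $f$ such that $f\rs I_n$ is maximal whenever its cell is a singleton form a dense set isomorphic to $\PP$. For $\PP_0$ we identify $X_n$ with $I_n$ by the position of the value $1$. Then \emph{every} non-empty subset of $I_n$ is a cell, and the norm of a non-singleton is its size.

The poset $\PP$ is $\sigma$-closed. Indeed, given a descending sequence $p_k$, choose increasing $n_k$ with $\|p_k(n_k)\|\ge k$ and $p_k(n)\subset p_j(n)$ for $j\le k$, $n\ge n_k$, and copy $p_k$ on $[n_k,n_{k+1})$. In particular $\PP$ adds no subsets of $\N$.

The copy of $\N^*$ is the easy part of Dow's theorem. We give his construction in dual form. Let $\psi\in\N^\N$ take the value $n$ on $I_n$, and let $\psi^*$ be the induced self-map of $\N^*$. For $p\in\PP_0$, let $w_p$ be the union of the singleton cells of $p$, which is $f^{-1}(1)$ in the original notation.

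\begin{theorem}\label{copy}
Let $G$ be $\PP_0$-generic and let $A$ be the closure of $\bigcup_{p\in G}w_p^*$. Then $A$ is regular closed and not clopen, $\psi^*\rs A$ is a homeomorphism onto $\N^*$, and its inverse is a non-trivial self-map of $\N^*$.
\end{theorem}

\begin{proof}
Let $u\subset\N$. Any condition $p$ can be extended by replacing each $p(n)$ with the larger of $p(n)\cap u$ and $p(n)\setminus u$. So some $p\in G$ has each cell contained in or disjoint from $u$. Put $\Psi(u)=\{n:p(n)\subset u\}$. Mod finite, this is independent of $p$ and defines an endomorphism of $\pow(\N)/\fin$ with $\Psi(\psi^{-1}[v])=^*v$. Its Stone dual $\iota:\N^*\to\N^*$ is therefore a right inverse of $\psi^*$, and $u^*$ meets the range of $\iota$ exactly when $\Psi(u)$ is infinite.

If $u\cap w_p$ is infinite for some $p\in G$, then $\Psi(u)$ is infinite. The converse holds by density: among infinitely many cells contained in $u$, we can fix infinitely many and still have a condition. Hence the range of $\iota$ is $A$, which is the closure of an open set.

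Suppose $A\subset u^*$. Then some $p\in G$ has almost all its cells contained in $u$. By density, some $q\in G$ has $q(n)\subsetneq p(n)$ for infinitely many $n$. The set $v=\bigcup_n(p(n)\setminus q(n))$ is infinite, $v\subset^*u$, and $\Psi(v)$ is finite. Thus $A\ne u^*$. So $A$ is not clopen, whereas every trivial self-map has clopen range.
\end{proof}

The main theorem of \cite{Dow} is completed by the first of the next two results. They are proved, independently of each other, in Sections \ref{sec0} and \ref{secccc}.

\begin{theorem}\label{main}
Assume PFA. Then $\PP_0$ forces that every automorphism of $\pow(\N)/\fin$ is trivial.
\end{theorem}

\begin{theorem}\label{ccc}
Assume PFA. Then each of $\PP_0,\PP_1,\PP_2$ forces that $\triv(\Phi)$ is ccc over fin for every automorphism $\Phi$ of $\pow(\N)/\fin$.
\end{theorem}

Dow also gives a separate construction of a non-trivial automorphism from $\PP_1$, which we do not revisit.

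\section{The auxiliary poset $\QQ$}

Fix any cell system, and let $\QQ$ be its set of conditions ordered by inclusion. Closed sets and continuous maps from $V$ are reinterpreted in forcing extensions as usual. A $\QQ$-generic filter has the form $\{p:x\in p\}$ for a point $x\notin V$, which we call \emph{generic}. A $\le^*$-extension of $p$ becomes a subset of $p$ after changing finitely many cells, so every dense open subset of $\PP$ is dense in $\QQ$. Hence the $\QQ$-generic filter generates a $\PP$-generic filter $G$. Every condition belongs to such a $G$, so we may prove statements about $V[G]$ by working in $V[x]$.

If two conditions differ only at coordinates where both are fixed, then exchanging the fixed values is an isomorphism between the parts of $\QQ$ below them. In particular, every $x'=^*x$ is also generic, and gives the same extension and the same $G$.

\begin{lemma}\label{fusion}
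Given $p\in\QQ$ and names $\dot a_k$ $(k\in\omega)$ for elements of $V$, there are a condition $q\subset p$ and integers $n_k$ such that every way of fixing the coordinates $\le n_k$ of $q$ decides $\dot a_k$. Consequently $\QQ$ is proper and $\omega^\omega$-bounding, and for each name for a member of $\omega^\omega$, densely many $q$ force it to equal $\varphi(\dot x)$ for some continuous $\varphi:q\to\omega^\omega$ in $V$.
\end{lemma}

\begin{proof}
Let $q_0=p$. Given $q_k$, choose $n_k$ above the earlier choices with $\|q_k(n_k)\|\ge k$. Run through the finitely many ways of fixing the coordinates $\le n_k$, each time shrinking only the cells above $n_k$ so as to decide $\dot a_k$. Call the result $q_{k+1}$, and let $q=\bigcap_kq_k$. For properness, let the $\dot a_k$ list the names for ordinals in a countable elementary submodel and take each step inside that model. The other consequences are immediate.
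\end{proof}

The next lemma says that if a real is unaffected, mod finite, by finite changes of the generic point, then it can be read one coordinate at a time.

\begin{lemma}\label{local}
Let $p$ be a condition whose norms are unbounded off a set $M\subset\omega$, and let $\varphi:p\to\omega^\omega$ be continuous. Suppose that every condition $r\subset p$ that is fixed on $M$ forces
\[
\varphi(z)=^*\varphi(\dot x)\quad\text{for all $z\in p$ with $z=^*\dot x$.}
\]
Then for any infinite sets $M_k\subset\omega$ there are increasing $n_k\in M_k$, a box $q$ obtained from $p$ by fixing all the other coordinates, and a partition of $\omega$ into finite intervals $L_k$, such that for $z\in q$ the restriction $\varphi(z)\rs L_k$ depends only on $z(n_k)$.
\end{lemma}

\begin{proof}
Let $E_{n,m}$ be the set of $z\in p$ such that no change of $z$ within $p$ at coordinates $\le n$ affects $\varphi(z)\rs[m,\infty)$. These sets are closed and increase with $m$, and membership in $E_{n,m}$ depends only on the coordinates above $n$.

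We claim that for each $n$ some $E_{n,m}$ has interior in $p$. Otherwise they are all nowhere dense. Choose $l_0<l_1<\cdots$ outside $M$ with $\|p(l_m)\|\ge m$, as follows. Given $l_m$, fix finitely many coordinates following $l_m$ so that no point of $p$ with these values is in $E_{n,m}$. This is done by treating the finitely many possibilities for the coordinates $\le l_m$ in turn. Take $l_{m+1}$ beyond the coordinates just fixed. At the end, fix all remaining coordinates other than the $l_m$. The resulting condition is fixed on $M$ and forces $\dot x\notin\bigcup_mE_{n,m}$, contrary to the hypothesis.

Now let $m_0=0$ and $n_0\in M_0$. Given $m_k$ and $n_k$, use the claim to choose $m_{k+1}>m_k$ and to fix finitely many coordinates following $n_k$, so that all points of $p$ with these values lie in $E_{n_k,m_{k+1}}$. Take $n_{k+1}\in M_{k+1}$ beyond these coordinates, and so large that $\varphi(z)\rs m_{k+1}$ depends only on $z\rs n_{k+1}$. Obtain $q$ by fixing all remaining coordinates other than the $n_k$, and let $L_k=[m_k,m_{k+1})$. On $q$, the restriction $\varphi(z)\rs L_k$ does not depend on the $z(n_j)$ with $j>k$, by the choice of $n_{k+1}$. Nor does it depend on those with $j<k$, since $q\subset E_{n_{k-1},m_k}$ when $k>0$.
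\end{proof}

\section{Liftings in the extension by $\QQ$}

From now on $V$ satisfies PFA and $\dot F$ is a $\PP$-name for a lifting of an automorphism. Given a $\PP$-generic filter $G$, we write $F$ for its value and $\Phi$ for the automorphism. Thus $F$ maps $\pow(\N)\cap V$ to itself. Whatever we prove about $\Phi$ also applies to $\Phi^{-1}$, whose pieces are the inverses of the pieces of $\Phi$. Any two pieces $e,e'$ of $\Phi$ agree almost everywhere on their common domain, since otherwise we could recursively choose an infinite subset $u$ of that domain with $e[u]\cap e'[u]=\emptyset$.

We identify sets with their characteristic functions, and regard partial functions from $\N$ to $2$ as points of $3^\N$.

\begin{definition}
In $V[G]$, a \emph{patch} is a closed set $C\subset2^\N\times3^\N$ such that $\tau\subset^*F(c)$, as functions, whenever $(c,\tau)\in C$.

A pair $(W,G)$ is \emph{admissible} if $W$ is an extension of $V$ by a proper poset and $G$ is a $\PP$-generic filter over $V$ generated by a family $K\in W$ that is downward directed under inclusion.
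\end{definition}

Each patch is coded by a tree in $V$, and so has a meaning in $W$. The pair $(V[x],G)$ of the previous section is admissible. Here is the result that we quote, a theorem of ZFC.

\begin{proposition}[{Todorcevic \cite[Theorem 4.4 and \S8]{Tod}}]\label{oca}
If an open graph on a separable metric space is not countably chromatic, then some proper poset adds an uncountable complete subgraph.
\end{proposition}

PFA is used only in the following lemma, which gives countably many candidates for the value of $F$ at a new real.

\begin{lemma}\label{reflect}
Let $(W,G)$ be admissible and let $c\in2^\N\cap W$. In $W$ there are $d_n\in2^\N$ $(n\in\omega)$ such that, whenever $(c,\tau)$ lies in a patch, $\tau\subset d_n$ for some $n$.
\end{lemma}

\begin{proof}
Consider the space of all such $\tau$, and join two of them if they disagree at a point of their common domain. This graph is open. If it is countably chromatic, extend the union of each color class to a total function and we are done.

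Otherwise, by Proposition \ref{oca}, a further proper extension has $\tau_\alpha$, trees $C_\alpha\in V$, and $p_\alpha\in K$ ($\alpha<\omega_1$) such that
\begin{enumerate}
\item any two of the $\tau_\alpha$ disagree somewhere;
\item $(c,\tau_\alpha)$ is a branch of $C_\alpha$;
\item in $V$, $p_\alpha$ forces in $\PP$ that $C_\alpha$ codes a patch;
\item any finitely many $p_\alpha$ have a common extension in $\QQ$.
\end{enumerate}
Apply PFA to the two-step iteration, below a condition forcing all this. Meet the dense sets deciding each $p_\alpha$, each $C_\alpha$, each initial segment of $c$ and of $\tau_\alpha$, and a witness to each instance of (1). We obtain objects \emph{in $V$} satisfying (1)--(4), for which we keep the same notation.

These $p_\alpha$ have a lower bound in $\PP$. To see this, consider pairs $(s,B)$, where $s$ is a finite sequence of cells $s(n)\subset X_n$ and $B\subset\omega_1$ is finite. An extension enlarges $B$ and lengthens $s$, subject to $s(n)\subset p_\alpha(n)$ for each new $n$ and each $\alpha$ in the old $B$. This poset is $\sigma$-centered, and by (4) it is dense for $s$ to contain a cell of norm at least any given $m$. So PFA gives a condition $r\le^*p_\alpha$ for all $\alpha$.

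Extend $r$ to decide $\dot F(c)=d$. By (2) and (3), $\tau_\alpha\subset^*d$ for all $\alpha$. For some $m$, uncountably many $\tau_\alpha$ agree with $d$ from $m$ on and have the same restriction to $m$. This contradicts (1).
\end{proof}

We first apply this to a Silver real.

\begin{lemma}\label{silver}
For each partition of $\N$ into non-empty finite sets $J_n$, the poset $\PP$ forces that $\triv(\Phi)$ contains the union of infinitely many $J_n$.
\end{lemma}

\begin{proof}
Given $p_0\in\PP$, it suffices to produce a generic filter $G\ni p_0$ for which the conclusion holds. Define a cell system on the sets $X_n\times\pow(J_n)$. For each cell $s\subset X_n$, it has the cell $s\times\pow(J_n)$ of norm $\|s\|$ and the cells $s\times\{w\}$ ($w\subset J_n$) of norm $0$. Let $\RR$ be its set of conditions ordered by inclusion, so that the previous section applies to $\RR$. Write conditions as $p\times\rho$ and points as $z=(x,c)$ with $c\subset\N$. Call $n$ \emph{free} in $\rho$ if $\rho(n)=\pow(J_n)$.

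Force with $\RR$ below $p_0\times\prod_n\pow(J_n)$. In a condition $p\times\rho$, we can move $p$ into any dense open subset of $\PP$ without changing $\rho$: first fix $p$ at the coordinates that are not free, and then shrink it into the dense set. So the first factors of the generic filter generate a $\PP$-generic $G\ni p_0$, and $(V[z],G)$ is admissible.

\smallskip
\emph{Step 1: a single candidate for $F(c)$.}
Let $\mathcal A$ be the family of $a\in\pow(\N)\cap V$ with $c\cap a\in V$. In $V[z]$, any sequence $a_k\in\mathcal A$ has an upper bound mod finite in $\mathcal A$. Indeed, by Lemma \ref{fusion}, some $p\times\rho$ in the generic filter decides each pair $(a_k,c\cap a_k)$ once finitely many coordinates are fixed according to $z$. Then $a_k$ meets $J_n$ for only finitely many free $n$. The union of the $J_n$ with $n$ not free is the required bound.

For $a\in\mathcal A$, let $\tau$ be the restriction to $F(a)$ of the characteristic function of $F(c\cap a)$. Then $\{c':c'\cap a=c\cap a\}\times\{\tau\}$ is a patch. So one of the sets $d=d_n$ given by Lemma \ref{reflect} satisfies
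\begin{equation}\label{eq1}
d\cap F(a)=^*F(c\cap a).
\end{equation}
If \eqref{eq1} holds for $a$, it holds for each member of $\mathcal A$ almost contained in $a$. Hence a single $d$ satisfies \eqref{eq1} for all $a\in\mathcal A$. Otherwise we could take a counterexample for each $d_n$, and no $d_n$ would work for an upper bound of these.

\smallskip
\emph{Step 2: reading $F$ block by block.}
Choose $p\times\rho$ with $p\subset p_0$, and a continuous $\varphi$, such that $p\times\rho$ forces $\varphi(\dot z)$ to be such a $d$. Choose an infinite set $M$ of free coordinates off which the norms of $p\times\rho$ are unbounded, and put $a=\bigcup_{n\in M}J_n$. Fix $p$ on $M$. Then, without changing $\rho$, shrink $p$ to decide $\dot F(a)=b$ in $\PP$. Let $\gamma(z)=\varphi(z)\cap b$.

Suppose that $z=(x,c)$ and $z'=(x',c')$ lie in $p\times\rho$, that they differ at only finitely many coordinates outside $M$, and that $c\cap a$ and $c'\cap a$ are in $V$. If $z$ is generic, then so is $z'$, by an exchange of fixed values. Since $p$ is fixed on $M$, the exchange alters only finitely many cells of the first factors, so $z$ and $z'$ give the same $G$ and $F$. Applying \eqref{eq1} to both, we get
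\begin{equation}\label{eq2}
\gamma(z)\mathbin\triangle\gamma(z')=^*F\bigl((c\mathbin\triangle c')\cap a\bigr).
\end{equation}
In particular $\gamma$ and $M$ satisfy the hypothesis of Lemma \ref{local}. Apply that lemma with $M_k=M$ for even $k$, and with $M_k$ the set of coordinates where $p\times\rho$ has norm at least $k$ for odd $k$. The latter sets are disjoint from $M$. We obtain $q$, $n_k$ and $L_k$.

Let $a'=\bigcup_{k\text{ even}}J_{n_k}$. For even $k$, the value of $\gamma(z)\cap L_k$ on $q$ is a function $\gamma_k$ of $c\cap J_{n_k}$. Put $\theta_k(w)=\gamma_k(w)\mathbin\triangle\gamma_k(\emptyset)$. The odd $k$ ensure that $\{(x,c)\in q:c\cap a'=\emptyset\}$ is a condition, and it is fixed on $M$. Take a generic $z=(x,c)$ in it, with its filter $G$. For each $u\subset a'$ in $V$, applying \eqref{eq2} with $z'=(x,c\cup u)$ gives
\[
F(u)=^*\bigcup_{k\text{ even}}\theta_k(u\cap J_{n_k}).
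\]

\emph{Step 3: $a'\in\triv(\Phi)$.}
Work in $V[G]$. Almost every $\theta_k$ preserves unions and intersections and sends non-empty sets to non-empty sets, because counterexamples from infinitely many blocks would combine into a counterexample for $\Phi$. Also $\theta_k(\emptyset)=\emptyset$. So, after removing finitely many blocks from $a'$, there are pairwise disjoint non-empty finite sets $t_i$ with $F(u)=^*\bigcup_{i\in u}t_i$ for all $u\subset a'$. Let $e(i)=\min t_i$. As $\Phi$ is onto, $e[a']=^*F(u)$ for some $u\subset a'$. This $u$ must be cofinite in $a'$, and then almost all $t_i$ are singletons. Thus $e$ is a piece.
\end{proof}

Next we apply Lemma \ref{reflect} to a Cohen real.

\begin{lemma}\label{cohen}
Let $x$ be $\QQ$-generic. In $V[x]$ there is a bijection $h$ between cofinite subsets of $\N$, unique mod finite, that almost contains every piece of $\Phi$. For each $u\in\pow(\N)\cap V$ we have $h[u]=^*F(u)$, and both $h[u]$ and $h^{-1}[u]$ are in $V$.
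\end{lemma}

\begin{proof}
Given countably many infinite subsets of $\N$ in $V[x]$, the $\omega^\omega$-bounding property gives an interval partition in $V$ such that each of them meets almost every interval. By Lemma \ref{silver},
\begin{itemize}
\item[$(*)$] for any countably many infinite subsets of $\N$ in $V[x]$, the domain of some piece meets each of them in an infinite set.
\end{itemize}

Let $c$ be a Cohen real over $V[x]$. The pair $(V[x][c],G)$ is admissible, so take a sequence in $V[x]$ of Cohen names $\dot d_n$ for the functions given by Lemma \ref{reflect}. For $s\in2^{<\omega}$ and $n\in\omega$, define in $V[x]$
\[
g_{s,n}=\{(j,i): i\ge|s|\text{ and }s\Vdash\dot d_n(j)=\dot c(i)\}.
\]
This is a partial function, since $s$ does not force $\dot c(i)=\dot c(i')$ for distinct $i,i'\ge|s|$. For each piece $e$, the graph of the map $c'\mapsto c'\circ e^{-1}$ is a patch. Hence some $s$ forces $\dot c\circ e^{-1}\subset\dot d_n$ for some $n$, and then $e^{-1}\subset^*g_{s,n}$.

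One of these countably many functions $g$ works for every $e$. If not, choose for each $g$ a piece $e_g$ such that $y_g=\{i\in\dom(e_g):(e_g(i),i)\notin g\}$ is infinite. By $(*)$, the domain of some piece $e$ meets every $y_g$ in an infinite set. Since $e$ and $e_g$ almost agree on their common domain, $e^{-1}\not\subset^*g$ for every $g$, a contradiction.

Fix such a $g$. The same argument for $\Phi^{-1}$ gives a partial function $g'$ almost containing every piece of $\Phi$. Then $h=g^{-1}\cap g'$ is an injection almost containing every piece. By $(*)$ for $\Phi$ and $\Phi^{-1}$, a set that is almost disjoint from the domains of all pieces, or from the ranges of all pieces, is finite. This shows that $h$ has cofinite domain and range and is unique mod finite. It also shows that $h[u]\mathbin\triangle F(u)$ is finite, since both $h[u]$ and $F(u)$ meet the range of any piece $e$ in a set almost equal to $e[u\cap\dom(e)]$. Finally, $u=^*F(v)$ for some $v\in V$, and then $h^{-1}[u]=^*v$.
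\end{proof}

Fix a $\QQ$-name $\dot h$ for this bijection.

\begin{lemma}\label{blocks}
For densely many $q\in\QQ$ there are $n_0<n_1<\cdots$, pairwise disjoint finite sets $L_k$, pairwise disjoint finite sets $L'_k$, and bijections $\pi^k_i:L_k\to L'_k$ $(i\in q(n_k))$, such that $q$ is fixed off $\{n_k:k\in\omega\}$ and forces
\[
\dot h=\bigcup_k\pi^k_{\dot x(n_k)}.
\]
\end{lemma}

\begin{proof}
Densely many $p$ decide the domain and range of $\dot h$ and force $\dot h=\varphi(\dot x)$ for a continuous $\varphi$ (with a dummy value off the domain). A finite change of a generic point does not change $\Phi$. So the uniqueness of $h$ gives the hypothesis of Lemma \ref{local} with $M=\emptyset$. Apply that lemma with $M_k=\{n:\|p(n)\|\ge k\}$, and intersect its intervals with the domain of $h$ to get the $L_k$. Let $\pi^k_i$ be the common value of $\varphi(z)\rs L_k$ for $z\in q$ with $z(n_k)=i$.

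Changing a generic point of $q$ at $n_k$ changes $h$ only on $L_k$, and leaves it an injection with the same range. Hence the $\pi^k_i$ are injections with a common range $L'_k$, and these ranges are pairwise disjoint.
\end{proof}

\section{Forcing with $\PP_0$ leaves only trivial automorphisms}\label{sec0}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x$ be $\QQ$-generic and take $q\ni x$ as in Lemma \ref{blocks}. It suffices to show that $h\in V$, since $h$ is then a piece with cofinite domain. Let $E$ be the union of the graphs of all the $\pi^k_i$. Then $E\in V$ and $h\subset E$. View $E$ as a bipartite graph between the domain and the range of $h$.

We claim that the degrees of $E$ are bounded. Suppose they are unbounded on the domain side. In $V$, choose $k_1<k_2<\cdots$, points $t_j\in L_{k_j}$, and sets $s_j\subset q(n_{k_j})$ of size $j$ such that $i\mapsto\pi^{k_j}_i(t_j)$ is injective on $s_j$. For $\PP_0$ the sets $s_j$ are cells with unbounded norms. So there is a condition $r\subset q$ with $r(n_{k_j})=s_j$ that is fixed elsewhere. It forces that the generic point can be recovered from the set $\dot h[\{t_j:j\ge1\}]$. This is impossible, as that set is in $V$ by Lemma \ref{cohen}. The same argument with $h^{-1}$ handles the range side.

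Let $m$ bound the degrees. Each point of $\dom(h)$ shares a neighbor with fewer than $m^2$ others. By greedy coloring in $V$, partition $\dom(h)$ into sets $u_1,\dots,u_{m^2}$ so that no two points of the same $u_j$ share a neighbor. Then
\[
h=\bigcup_{j=1}^{m^2}E\cap\bigl(u_j\times h[u_j]\bigr).
\]
Each $h[u_j]$ is in $V$, and therefore so is $h$.
\end{proof}

\section{The posets $\PP_1$ and $\PP_2$, and ccc over fin}\label{secccc}

The cell systems of all three posets have the following property.
\begin{itemize}
\item[$(\dagger)$] For each $m$ there is $w$ such that every cell of norm at least $m$ contains a cell of norm at least $m$ with at most $w$ elements.
\end{itemize}
Indeed, we can extend the corresponding partial function, keeping the norm at least $m$, until at most $m+4$ points of $I_n$ are left.

\begin{proof}[Proof of Theorem \ref{ccc}]
Work in $V[G]$ and take $q\in G$ as in Lemma \ref{blocks}. Say that a cell $s\subset q(n_k)$ \emph{decides} $t\in L_k$ if $\pi^k_i(t)$ is the same for all $i\in s$. For $a\notin\triv(\Phi)$, choose $r_a\subset q$ in $G$ that forces this in $\PP$. There is $\ell_a\ge1$ such that, for all $k$, no cell $s\subset r_a(n_k)$ of norm at least $\ell_a$ decides every point of $a\cap L_k$. Otherwise we could take such cells with unbounded norms and fix all other coordinates. This would give a condition below $r_a$ forcing in $\QQ$ that $\dot h\rs a\in V$, and hence that $a\in\triv(\Phi)$.

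Suppose an uncountable almost disjoint family misses $\triv(\Phi)$. Choose distinct members $a_j$ ($j\in\omega$) with the same value $\ell_{a_j}=\ell$, and call a cell \emph{large} if its norm is at least $\ell$. Since $\PP$ is $\sigma$-closed, some condition $r\subset q$ satisfies $r\le^*r_{a_j}$ for all $j$. The $a_j$ are almost disjoint, so for every $N$ and almost all $k$, every large cell $s\subset r(n_k)$ leaves at least $N$ points undecided.

Now work in $V$. By $(\dagger)$, we may shrink $r$ so that it is fixed except at the $n_k$ with $k$ in a sparse infinite set $Z$, and so that for $k\in Z$ every large $s\subset r(n_k)$ leaves more than $4w_k^22^{w_k}$ points undecided, where $w_k=|r(n_k)|$.

Let $k\in Z$. Each large $s\subset r(n_k)$ has members $i,i'$ such that the permutation $\sigma_s=(\pi^k_{i'})^{-1}\circ\pi^k_i$ moves more than $4\cdot2^{w_k}$ points. There are at most $2^{w_k}$ such cells. So we can successively choose points $t_s$ moved by $\sigma_s$ such that the pairs $\{t_s,\sigma_s(t_s)\}$ are disjoint, since each pair rules out at most four choices for any later cell.

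Let $u$ be the set of all the $t_s$, for all $k\in Z$. For $s,i,i'$ as above we have $t_s\in u$ and $\sigma_s(t_s)\notin u$, so $\pi^k_i[u\cap L_k]\ne\pi^k_{i'}[u\cap L_k]$. Every condition contained in $r$ has a large cell at some $n_k$ with $k\in Z$, and therefore does not decide $\dot h[u]$. This contradicts Lemma \ref{cohen}.
\end{proof}

\end{document}
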